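\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Open question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sR}{\mathsf{R}}

\title[A dichotomy for $\ell^p$ consensus]{Consensus time for asynchronous
$\ell^p$ relaxation: a dichotomy and the sharp approximation threshold}
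\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J27, 68Q17; Secondary 05C81, 31C20, 35J92}
\keywords{asynchronous consensus, graph $p$-Laplacian, Poincar\'e inequality,
Lipschitz learning, hardness of approximation}

\begin{document}

\begin{abstract}
In asynchronous $\ell^p$ relaxation, a random vertex of a graph repeatedly
replaces its value by the $p$-mean of its neighbors.  For $p=2$ the spectral gap
determines the worst-profile consensus time up to a logarithm, and Gan asked
what takes its place for other $p$.  We prove that, unless
$\mathrm P=\mathrm{NP}$, a polynomial-time computable parameter determines the
consensus time up to $n^{o(1)}$ on all connected $n$-vertex graphs if and only
if $p=2$ or $p=\infty$.  At $p=\infty$ the parameter is the diameter $D$: the
consensus time is $nD^2$ up to a factor $\log n$, whatever the degrees.  For
finite $p\ne2$ we find the exact limit of efficient estimation.  Let $\Lambda^p$
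be the $p$-Poincar\'e constant and $q=p/(p-1)$.  The consensus time always lies
between $cn\Lambda^{\min\{2,q\}}$ and $Cn\Lambda^{\max\{2,q\}}\log n$, a linear
program approximates $\Lambda$, and it is NP-hard to produce upper and lower
bounds whose exponents have a smaller ratio.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The asynchronous $\ell^p$ relaxation of Amir, Nazarov, and Peres \cite{ANP} is a
nonlinear version of DeGroot averaging.  They determined, up to logarithms, its
largest possible consensus time over all graphs of a given size.  In the linear
case $p=2$ the answer is known graph by graph: by Elboim, Peres, and Peretz
\cite{EPP}, the number of updates per vertex needed for consensus is the inverse
spectral gap, up to a logarithm.

Gan \cite{Gan} began the corresponding study for $p\ne2$, with estimates for
boxes, trees, and expanders.  That paper asks whether some intrinsic graph
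quantity determines the consensus time on every graph up to logarithmic factors
\cite[Open question~9.2]{Gan}.

We settle this question for efficiently computable quantities, for every
$p\in(1,\infty]$.  The answer is positive at $p=\infty$.  It is negative for
every finite $p\ne2$ unless $\mathrm P=\mathrm{NP}$, and in that range we
identify the best accuracy that an efficiently computable quantity can have.

\subsection{The dynamics and global notation}

All graphs $G=(V,E)$ are finite, simple, and connected, with $n=|V|\ge2$,
diameter $D$, and maximum degree $\Delta$.  For a profile $f:V\to\R$ and
$1<p<\infty$, let $Sf(u)$ be the \emph{$p$-mean} of the neighboring values, that
is, the minimizer of $x\mapsto\sum_{v\sim u}|x-f(v)|^p$.  For $p=\infty$, let
\[
 Sf(u)=\tfrac12\max_{v\sim u}f(v)+\tfrac12\min_{v\sim u}f(v).
\]
One step of the dynamics picks $u$ uniformly at random and replaces $f(u)$ by
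$Sf(u)$.  Write $\osc f=\max f-\min f$.  As in \cite{Gan},
$\mathsf T_p(G,1/2)$ is the supremum, over initial profiles in $[-1,1]^V$, of
the expected number of steps until the oscillation is at most $1/2$.  We measure
time in updates per vertex:
\[
 \sR_p(G)=\mathsf T_p(G,1/2)/n.
\]

For $1<p<\infty$, put
\[
 \cE(f)=\sum_{\{u,v\}\in E}|f(u)-f(v)|^p,\qquad
 \|f\|^p=\sum_{u\in V}\deg(u)|f(u)|^p,
\]
and define
\[
 \Lambda=\Lambda_p(G)=\sup_{f\text{ nonconstant}}
 \frac{\inf_{x\in\R}\|f-x\|}{\cE(f)^{1/p}}.
\]
Thus $\Lambda^p$ is the Poincar\'e constant $\Phi_p(G)$ of \cite{Gan}.  We fix
the exponents
\[
 q=\frac p{p-1},\qquad a=\min\{2,q\},\qquad b=\max\{2,q\},\qquad
 \gamma_p=\frac ba.
\]
Note that $\gamma_p=1$ only for $p=2$.  Unless stated otherwise, $c$ and $C$
denote positive constants depending only on $p$.

\subsection{The Poincar\'e window}

\begin{thm}\label{thm:window}
Let $1<p<\infty$.  Every graph satisfies
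\begin{equation}\label{eq:window}
 c\,\Lambda^{a}\le\sR_p(G)\le C\,\Lambda^{b}\log n.
\end{equation}
For rational $p$, a polynomial-time algorithm computes a number $Q(G)$ with
\begin{equation}\label{eq:algorithm}
 c\,Q(G)\le\sR_p(G)\le C\,Q(G)^{\gamma_p}(\log n)^{b+1}.
\end{equation}
\end{thm}

The upper bound in \eqref{eq:window} is due to Gan
\cite[Theorems~4.2 and~4.4]{Gan}.  We add the lower bound and the algorithm.
Rationality of $p$ is used only to evaluate powers.

\subsection{Optimality of the window}

Our main theorem shows that no efficient method narrows this window.  A
hypergraph is \emph{$2$-colorable} if its vertices have a $2$-coloring with no
monochromatic edge.  Deciding this for $3$-uniform hypergraphs is NP-complete
\cite{Lovasz}.

\begin{thm}\label{thm:hard}
Fix $p\in(1,\infty)\setminus\{2\}$ and $\eta>0$.  There is a polynomial-time
algorithm that maps a nonempty $3$-uniform hypergraph $\cH$ to a graph $G$ and
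an integer $N\ge|V(G)|^{c(p,\eta)}$, where $c(p,\eta)>0$, such that
\begin{enumerate}[label=(\alph*)]
\item if $\cH$ is $2$-colorable, then $\sR_p(G)\ge N^{b-\eta}$;
\item if $\cH$ is not $2$-colorable, then $\sR_p(G)\le N^{a+\eta}$.
\end{enumerate}
The graph $G$ is bipartite and has average degree less than four.
\end{thm}

\begin{cor}[Sharp threshold]\label{cor:threshold}
Fix $p\in(1,\infty)\setminus\{2\}$ and $1\le\gamma<\gamma_p$.  Unless
$\mathrm P=\mathrm{NP}$, no polynomial-time computable $Q$ satisfies
\[
 n^{-o(1)}Q(G)\le\sR_p(G)\le n^{o(1)}Q(G)^{\gamma}
\]
on all graphs.
\end{cor}

For example, at $p=4$ one can efficiently place $\sR_p$ between $Q$ and
$Q^{3/2}$, up to logarithms, and it is NP-hard to replace $3/2$ by any smaller
number.

\subsection{The Lipschitz-learning endpoint}

At $p=\infty$, the known bounds for a general graph are
\begin{equation}\label{eq:known-infty}
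 c\max\{D^2/\Delta,\ \log n\}\le\sR_\infty(G)\le CD^2\log n.
\end{equation}
The upper bound is \cite[Theorem~1.3(a)]{ANP} and the lower bounds are in
\cite[Section~5]{Gan}.  The two sides can differ by a power of $n$.  We remove
the degree.

\begin{thm}\label{thm:infty}
If $D\ge100\log n$, then $\sR_\infty(G)\ge cD^2$.  Consequently, every graph
satisfies
\[
 cD^2/\log n\le\sR_\infty(G)\le CD^2\log n.
\]
\end{thm}

Combining Theorem~\ref{thm:infty}, Corollary~\ref{cor:threshold} with
$\gamma=1$, and the case $p=2$ of Theorem~\ref{thm:window} gives the
classification.

\begin{cor}[Dichotomy]\label{cor:dichotomy}
Assume $\mathrm P\ne\mathrm{NP}$ and fix $p\in(1,\infty]$.  There is a
polynomial-time computable graph parameter that determines
$\mathsf T_p(G,1/2)$ on all graphs up to a factor $n^{o(1)}$ if and only if
$p\in\{2,\infty\}$.  In these two cases the factor can be taken polylogarithmic.
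\end{cor}

\subsection{Method and organization}

The graph of Theorem~\ref{thm:hard} stores a coloring of $\cH$ at vertices of
large degree, and tests each edge of $\cH$ with a tree that acts as a majority
gate.  Such trees exist for every finite $p\ne2$.

The main difficulty is that the graph is undirected.  A gate that does not
disturb its inputs must be attached by few edges, and then its output is too
weak to move those inputs directly.  We instead let the output control how fast
a much larger structure responds to a fixed force.  An edge with increment
$\delta$ resists a small motion of its endpoint in proportion to
$|\delta|^{p-2}$.  On a path with rapidly growing edge weights, a very weak
signal at the light end decides whether the whole path is flat or sloped.  A
flat path responds in time $N^q$, and a suitably sloped one in time $N^2$.  These
are the two ends of the window.  The slow state is flat for $p<2$ and sloped for
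$p>2$.

Section~\ref{sec:related} describes earlier work, and
Section~\ref{sec:prelim} collects basic facts.  Section~\ref{sec:window} proves
Theorem~\ref{thm:window}.  Section~\ref{sec:lower} gives two degree-free
lower-bound mechanisms and proves Theorem~\ref{thm:infty}.
Section~\ref{sec:networks} builds the components of the reduction, and
Section~\ref{sec:reduction} assembles them.  Section~\ref{sec:conclusion} lists
open problems.

\section{Related work}\label{sec:related}

The closest papers are \cite{ANP} and \cite{Gan}.  Both obtain lower bounds from
profiles that a synchronous update barely moves, and we use the same idea.  The
general version in \cite[Theorem~5.1]{Gan} loses a factor $\Delta$, which is too
much for our graphs.  We avoid that loss by exponential moments, in the spirit
of the annealed bound for directed polymers.  Gan, Peres, and Zuo \cite{GPZ}
treat worst-case rates when boundary values are prescribed.

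Hardness is known for qualitative consensus problems in other models.  Blondel
and Olshevsky \cite{BO} prove it for switching products of stochastic matrices.
Akian, Gaubert, and Hochart \cite{AGH} show that ergodicity of zero-sum games is
coNP-complete.  Mei et al.\ \cite{Mei} reduce monotone not-all-equal
satisfiability, which is our coloring problem, to a consensus question for
weighted-median dynamics.  In those models consensus can fail.  In ours it is
always reached in polynomial time, and the issue is the exponent.

Our gate rests on the failure of subadditivity for $p$-harmonic measure.
Kaufman, Llorente, and Wu \cite{KLW} showed that on directed trees a union of
null sets can have positive measure.  Llorente, Manfredi, and Wu \cite{LMW},
building on work of Wolff, proved a half-plane version.  Lemma~\ref{lem:gate} is
a quantitative form of this phenomenon on a finite undirected network.

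The truncation in Section~\ref{sec:window} is Maz'ya's capacitary argument
\cite{Mazya}.  The algorithm adapts the treatment of sparsest cut by Linial,
London, and Rabinovich \cite{LLR}, and uses Bourgain's embedding theorem
\cite{Bourgain}.  The operator $\cB$ in Section~\ref{sec:lower} is a biased form
of Osborne's matrix-balancing step \cite{Osborne}.

\section{Model, notation, and preliminaries}\label{sec:prelim}

For finite $p$ put $\varphi(x)=|x|^{p-2}x$, with $\varphi(0)=0$.  Then
\begin{equation}\label{eq:first-order}
 Sf(u)\le x\quad\Longleftrightarrow\quad\sum_{v\sim u}\varphi(f(v)-x)\le0.
\end{equation}
In particular, the $p$-mean of $W_0$ zeros and $W_1$ ones is
\begin{equation}\label{eq:two-level}
 \frac{\rho}{1+\rho},\qquad\text{where }\rho=(W_1/W_0)^{1/(p-1)}.
\end{equation}
For all $p\in(1,\infty]$, the map $S$ is monotone and commutes with affine maps
of the values, including $f\mapsto1-f$.  Updates never increase $\max f$ or
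decrease $\min f$.

From now on we work in continuous time.  Each vertex is updated at the rings of
an independent rate-one Poisson clock, and $f_t$ is the profile at time $t$.  By
Wald's identity and rescaling, $\sR_p(G)$ is the supremum over
$f_0\in[0,1]^V$ of the expected time until $\osc f_t\le1/4$.  A \emph{sweep} is a
time interval that ends as soon as every clock has rung in it.  Its expected
length is at most $1+\log n$.

\begin{lem}\label{lem:criteria}
Let $p\in(1,\infty]$, $t>0$, and $0<\delta\le1$.
\begin{enumerate}[label=(\alph*)]
\item If $\E\osc f_t\ge3/4$ for some $f_0\in[0,1]^V$, then $\sR_p(G)\ge t/2$.
\item If $\Pr(\osc f_t\le1-\delta)\ge1/2$ for every $f_0\in[0,1]^V$, then
$\sR_p(G)\le8t/\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we have $\Pr(\osc f_t>1/4)\ge1/2$.  In (b), the Markov property and
affine invariance give $\E\osc f_{jt}\le(1-\delta/2)^j$.  Hence
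$\sR_p(G)\le t\sum_{j\ge0}4(1-\delta/2)^j$.
\end{proof}

\section{The Poincar\'e window}\label{sec:window}

Throughout this section $1<p<\infty$.

\subsection{The lower bound}

\begin{lem}\label{lem:length}
For every initial profile and every $t>0$,
\[
 \E\int_0^t\|Sf_s-f_s\|\,ds\le Ct^{1/a}\cE(f_0)^{1/p}.
\]
\end{lem}

\begin{proof}
Let $\cD(f)$ be the sum over $u$ of the decrease in $\cE$ caused by updating
$u$.  Put $y_u=f(u)-Sf(u)$ and $x_{uv}=Sf(u)-f(v)$, so that
$\sum_{v\sim u}\varphi(x_{uv})=0$.  Taylor's formula gives
\[
 |x+y|^p-|x|^p-p\varphi(x)y\ge cy^2(|x|+|y|)^{p-2},
\]
where the right side is read as zero when $y=0$.  Therefore
\[
 \cD(f)\ge c\sum_u\sum_{v\sim u}y_u^2(|x_{uv}|+|y_u|)^{p-2}.
\]
For $p\ge2$ this gives $\|y\|^p\le C\cD(f)$.

For $p<2$, use $|y_u|\le|x_{uv}|+|f(u)-f(v)|$ and
$\sum_{v\sim u}|x_{uv}|^p\le\sum_{v\sim u}|f(u)-f(v)|^p$ to get
$\sum_u\sum_{v\sim u}(|x_{uv}|+|y_u|)^p\le C\cE(f)$.  H\"older's inequality then
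gives $\|y\|^p\le C\cD(f)^{p/2}\cE(f)^{1-p/2}$.

With $r=\max\{p,2\}$, both cases read
$\|Sf-f\|^r\le C\cD(f)\cE(f)^{r/p-1}$.  The energy is nonincreasing and
$\E\int_0^\infty\cD(f_s)\,ds\le\cE(f_0)$.  Hence
\[
 \E\int_0^\infty\|Sf_s-f_s\|^r\,ds\le C\cE(f_0)^{r/p}.
\]
Apply H\"older's inequality once more, using $1-1/r=1/a$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:window}]
Write $\vol(A)=\sum_{u\in A}\deg(u)$.  Take $f$ attaining the supremum that
defines $\Lambda$, and subtract a median of $f$ with respect to $\vol$.  Since
$\cE(f_+)+\cE(f_-)\le\cE(f)$, one of $f_+,f_-$ is a nonzero function $h$ with
$\|h\|^p\ge\Lambda^p\cE(h)$.  Its support has at most half the total volume.

For $j\in\mathbb Z$ let $h_j=\min\{1,(2^{-j}h-1)_+\}$.  Then
\[
 \sum_j2^{jp}\cE(h_j)\le\cE(h),\qquad
 \sum_j2^{jp}\vol\{h_j=1\}\ge4^{-p}\|h\|^p.
\]
So for some $j$, the profile $f_0=h_j$ takes the value $1$ and satisfies
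$\cE(f_0)\le(4/\Lambda)^p\vol(A)$ for $A=\{f_0=1\}$.  The same inequality holds
for $A=\{f_0=0\}$, whose volume is at least as large.  For either set,
\[
 \E\sum_{u\in A}\frac{\deg(u)}{\vol(A)}|f_t(u)-f_0(u)|
 \le\vol(A)^{-1/p}\,\E\int_0^t\|Sf_s-f_s\|\,ds
 \le\frac{Ct^{1/a}}{\Lambda}.
\]
Thus $\E\osc f_t\ge3/4$ at $t=c\Lambda^a$, and Lemma~\ref{lem:criteria}(a)
applies.
\end{proof}

\subsection{Approximating the Poincar\'e constant}

\begin{proof}[Proof of \eqref{eq:algorithm}]
We may assume $n\ge3$.  Let $\pi(u)=\deg(u)/(2|E|)$, and let $\Gamma$ be the
least constant such that
\begin{equation}\label{eq:pairwise}
 \sum_{u,v}\pi(u)\pi(v)|f(u)-f(v)|^p\le\Gamma\,\cE(f)/|E|
 \qquad\text{for all }f.
\end{equation}
The left side lies between $1$ and $2^p$ times
$\inf_x\sum_u\pi(u)|f(u)-x|^p$.  Hence $\Gamma\asymp\Lambda^p$.

For $1\le j<n$ compute a rational $s_j$ with
$1\le s_j(j/n)^{p-1}\le1+1/n$.  Consider the linear program whose variables are
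$\rho(u,v)=\rho(v,u)\ge0$, with $\rho(u,u)=0$.  It maximizes
$\sum_{u,v}\pi(u)\pi(v)\rho(u,v)$ subject to
\[
 \sum_{\{u,v\}\in E}\rho(u,v)\le|E|,\qquad
 \rho(u,w)\le s_j\rho(u,v)+s_{n-j}\rho(v,w)\quad\text{for all }u,v,w,j.
\]
Call its value $\Gamma^*$.  By convexity, $\rho(u,v)=|f(u)-f(v)|^p$ satisfies
the second family of constraints for every $f$.  So $\Gamma^*\ge\Gamma$.

Conversely, let $\rho$ be feasible and put $d=\rho^{1/p}$.  Given $u,v,w$, choose
$\theta\in[0,1]$ with $d(u,v)=\theta(d(u,v)+d(v,w))$, and let
$j=\lfloor(n-2)\theta\rfloor+1$.  Then $j\ge(n-2)\theta$ and
$n-j\ge(n-2)(1-\theta)$, so the $j$th constraint gives
\[
 d(u,w)\le(1+C/n)\bigl(d(u,v)+d(v,w)\bigr).
\]
Iterating along at most $n$ points shows that $d$ is within a constant factor of
the shortest-path pseudometric that it generates.  By Bourgain's theorem
\cite{Bourgain,LLR}, every $n$-point metric embeds in $\ell^p$ with distortion
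$O(\log n)$.  Summing \eqref{eq:pairwise} over the coordinates of the embedding
gives $\Gamma^*\le(C\log n)^p\Gamma$.

Let $Q$ approximate $((\Gamma^*)^{1/p}/\log n)^a$ within a factor two.  Then
$c(\Lambda/\log n)^a\le Q\le C\Lambda^a$, and \eqref{eq:algorithm} follows from
\eqref{eq:window}.
\end{proof}

\section{Degree-free lower-bound mechanisms}\label{sec:lower}

\subsection{Finite exponents}

\begin{lem}[Drift bound]\label{lem:drift}
Let $1<p<\infty$ and $\psi>0$.  If $Sg\le g+\psi$ and $f_0\le g$, then for every
vertex $u$ and every $t\ge0$,
\[
 \E\sup_{s\le t}\,(f_s(u)-g(u))_+\le C\psi t.
\]
\end{lem}

\begin{proof}
Rescale so that $\psi=1$.  Put $w(x)=\varphi(x)-\varphi(x-1)$, which is
comparable to $(1+|x|)^{p-2}$.  There is $K=K(p)\ge1$ such that
\begin{equation}\label{eq:exp-bound}
 \varphi(x+s)-\varphi(x)\le w(x)(Ke^s-1)\qquad(x,s\in\R).
\end{equation}
Indeed, for $s\le-1$ the left side is at most $-w(x)$.  For $s>-1$ it is at most
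$\sum_{1\le i\le\lceil s\rceil}w(x+i)\le C(2+s)^{1+|p-2|}w(x)$.

For $v\sim u$ let $x_{uv}=g(v)-g(u)-1$.  By \eqref{eq:first-order},
$\sum_{v\sim u}\varphi(x_{uv})\le0$.  Let $P$ be the Markov kernel on $G$ with
$P(u,v)$ proportional to $w(x_{uv})$.  Suppose that $f\le g+\log Z$ for a
positive function $Z$, and put $y=\log(K\,PZ(u))$.  By \eqref{eq:exp-bound},
\begin{align*}
 \sum_{v\sim u}\varphi\bigl(f(v)-g(u)-1-y\bigr)
 &\le\sum_{v\sim u}\varphi\bigl(x_{uv}+\log Z(v)-y\bigr)\\
 &\le\sum_{v\sim u}w(x_{uv})\bigl(KZ(v)e^{-y}-1\bigr)=0.
\end{align*}
Thus $Sf(u)\le g(u)+\log(eK\,PZ(u))$.

Start from $Z_0\equiv1$, and replace $Z(u)$ by $eK\,PZ(u)$ whenever $u$ rings.
We have shown that $f_t\le g+\log Z_t$ for all $t$.  These updates preserve the
inequality $Z\le eK\,PZ$, so $Z_t$ is nondecreasing in $t$.  Finally,
$\frac d{dt}\E Z_t=(eKP-I)\E Z_t$, which gives $\E Z_t(u)=e^{(eK-1)t}$.
Jensen's inequality completes the proof.
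\end{proof}

\begin{rem}
Apply the lemma to $f_0$ and to $-f_0$.  It follows that halving the oscillation
takes at least $cn\osc(f_0)/\|Sf_0-f_0\|_\infty$ steps in expectation.  This is
the bound requested in \cite[Open question~9.1]{Gan}, for finite $p$.
\end{rem}

\subsection{The Lipschitz-learning endpoint}

In this subsection $p=\infty$.  The maximum over many neighbors can select one
that has moved unusually fast.  The minimum can compensate by selecting one that
has not been updated for a long time.  Condition \eqref{eq:balanced} below
ensures that the second effect offsets the first.

\begin{lem}\label{lem:drift-infty}
Suppose that $f_0\le g$ and that
\begin{equation}\label{eq:balanced}
 \sum_{v\sim u}e^{g(v)-g(u)}\le e\sum_{v\sim u}e^{g(u)-g(v)}
 \qquad\text{for all }u\in V.
\end{equation}
Then $\E f_t(u)\le g(u)+6(t+1+\log n)$ for all $u$ and $t>0$.
\end{lem}

\begin{proof}
Extend the clocks to negative times, and let $-\xi_u$ be the last ring of $u$
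before time zero.  Run the dynamics $\tilde f$ with the same clocks from
$\tilde f_0(u)=g(u)-6\xi_u$.  Then $f_t\le\tilde f_t+6\max_u\xi_u$, and
$\E\max_u\xi_u\le1+\log n$.  Put
\[
 Z_t(u)=\exp\bigl(\tilde f_{t-}(u)-g(u)-6t\bigr).
\]
By Jensen's inequality it suffices to prove $\E Z_t(u)\le1$.

Let $Y_s(u)=\exp(S\tilde f_{s-}(u)-g(u)-6s)$ for $s>0$, and let $Y_s(u)=1$ for
$s\le0$.  The number $y=\sup_{s,u}\E Y_s(u)$ is finite because
$\tilde f\le\max g$.  If the last ring of $v$ before $t$ is at time $t-x$, then
$Z_t(v)=e^{-6x}Y_{t-x}(v)$.  Moreover, $Y_{t-x}(v)$ depends only on the rings
before $t-x$.

Fix $k$ vertices, and let $v^*$ be the one whose last ring before $t$ is
earliest.  Decompose according to $v^*$ and the time of that ring.  Independence
of the clocks on disjoint intervals gives
\begin{equation}\label{eq:oldest}
 \E Z_t(v^*)\le yk\int_0^\infty e^{-6x}e^{-x}(1-e^{-x})^{k-1}\,dx
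 =\frac{y}{\binom{k+6}{6}}\le\frac y{7k^2}.
\end{equation}

Now fix $u$.  Order its neighbors $v_1,v_2,\ldots$ so that
$x_i=g(v_i)-g(u)$ is nondecreasing.  The midrange rule says that
\[
 Y_t(u)^2=\Bigl(\max_ie^{x_i}Z_t(v_i)\Bigr)\Bigl(\min_ie^{x_i}Z_t(v_i)\Bigr).
\]
By \eqref{eq:oldest} with $k=1$, the maximum has expectation at most
$\frac y7\sum_ie^{x_i}$.  To bound the minimum, choose $k$ maximizing
$k^2e^{-x_k}$, so that $\sum_ie^{-x_i}\le2k^2e^{-x_k}$.  Applying
\eqref{eq:oldest} to $v_1,\ldots,v_k$ shows that the minimum has expectation at
most
\[
 \frac{ye^{x_k}}{7k^2}\le\frac{2y}{7\sum_ie^{-x_i}}.
\]
Cauchy--Schwarz and \eqref{eq:balanced} give
$\E Y_t(u)\le\sqrt{2e}\,y/7\le y/2$ for all $t>0$.  Hence $y=1$, and
\eqref{eq:oldest} with $k=1$ finishes the proof.
\end{proof}

Every ball of radius $r\gg\log n$ supports a suitable function of height
comparable to $r^2$.

\begin{lem}\label{lem:bump}
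Let $r\ge8\log n+2$ be an integer, let $o\in V$, and suppose that
$A=\{u:\dist(o,u)<r\}$ is not all of $V$.  There is $h\ge0$, vanishing outside
$A$, such that $\max h=r^2/4$ and $g=-h$ satisfies \eqref{eq:balanced}.
\end{lem}

\begin{proof}
Define
\[
 \cB h(u)=\frac12+\frac12\log\sum_{v\sim u}e^{h(v)}
 -\frac12\log\sum_{v\sim u}e^{-h(v)}.
\]
This operator is continuous and monotone, and it commutes with adding constants.
Condition \eqref{eq:balanced} for $-h$ says exactly that $h\le\cB h$.  Note that
$0\le\cB0$.

Let $\bar h(u)=j(2n-j)\log(en)$, where $j=\dist(u,V\setminus A)$.  Every $u\in A$
has a neighbor at distance $j-1$ from $V\setminus A$, and none at distance more
than $j+1$.  Hence $\cB\bar h\le\bar h-\frac12\log(en)$ on $A$.  Iterate $\cB$ on
$A$ starting from zero, keeping the value zero outside $A$.  The iterates
increase and stay below $\bar h$.  Their limit $h\ge0$ satisfies $h=\cB h$ on
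$A$ and $h\le\cB h$ everywhere.

We claim that $h(o)\ge r^2/4$.  For $u\sim v$ put $F(u,v)=e^{h(u)-h(v)}$, and let
\[
 O(u)=\sum_{v\sim u}F(u,v),\qquad I(u)=\sum_{v\sim u}F(v,u).
\]
Then $O=eI$ on $A$.  Cauchy--Schwarz gives $O(o)I(o)\ge1$, so $O(o)\ge1$.  Run
the Markov chain with transition probabilities $F(u,v)/O(u)$ from $X_0=o$.  It
stays in $A$ before time $r$, so induction gives
$\Pr(X_j=u)\le e^{-j}O(u)$ for $0\le j<r$.  Consequently
\[
 \Pr(X_j=u,\ X_{j+1}=v)\le e^{-j}e^{h(u)-h(v)}.
\]
Take logarithms and average.  The pair $(X_j,X_{j+1})$ has entropy at most
$2\log n$, so $\E[h(X_j)-h(X_{j+1})]\ge j-2\log n$.  Summing over $0\le j<r$
yields
\[
 h(o)\ge r(r-1)/2-2r\log n\ge r^2/4.
\]
Finally, replace $h$ by $(h-\max h+r^2/4)_+$.  The inequality $h\le\cB h$
survives, because it is preserved by translations and by pointwise maxima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
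Suppose that $D\ge100\log n$.  Put $r=\lfloor D/2\rfloor$ and $H=r^2/4$.  Apply
Lemma~\ref{lem:bump} at two vertices at distance $D$.  This gives functions
$h,h'$ with disjoint supports and with maximum $H$, attained at $u$ and $u'$
respectively.

Start from $f_0=H-h$, and note that $H-f_0\le H-h'$.  Apply
Lemma~\ref{lem:drift-infty} to $f$ with $g=H-h$, and to $H-f$ with $g=H-h'$.  We
obtain
\[
 \E[f_t(u')-f_t(u)]\ge H-12(t+1+\log n).
\]
Since $12(1+\log n)\le H/8$, the right side is at least $3H/4$ at $t=H/96$.
Lemma~\ref{lem:criteria}(a), applied to $f/H$, gives $\sR_\infty(G)\ge cD^2$.

If $D<100\log n$, then \eqref{eq:known-infty} gives
$\sR_\infty(G)\ge c\log n\ge c'D^2/\log n$.  The upper bound is also part of
\eqref{eq:known-infty}.
\end{proof}

\section{Networks, memories, and gates}\label{sec:networks}

From now on $p\in(1,\infty)\setminus\{2\}$.

\subsection{Weighted networks}

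A \emph{network} is a finite set of \emph{nodes} with symmetric nonnegative
integer weights $w(x,y)$.  Loops are allowed.  Its \emph{realization} is the
simple graph obtained by joining distinct nodes $x,y$ by $w(x,y)$ paths of
length two, and attaching $w(x,x)$ leaves to each node $x$.  This graph is
bipartite and has average degree less than four.  The dynamics always runs on
the realization.

For a function $h$ on the nodes, let $Mh(x)$ be the $p$-mean of the values $h(y)$
taken with multiplicities $w(x,y)$.  Put
\[
 F_h(x,s)=\sum_yw(x,y)\,\varphi\bigl(h(y)-h(x)-s\bigr).
\]
Then $Mh(x)\le h(x)+s$ if and only if $F_h(x,s)\le0$.  Extend $h$ to a profile
$\hat h$ by giving each added vertex the average value of its one or two
neighbors.  By affine invariance,
\begin{equation}\label{eq:lift}
 S\hat h=\tfrac12(h+Mh)\ \text{ at nodes},\qquad
 S\hat h=\hat h\ \text{ at all other vertices}.
\end{equation}

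The next lemma is deterministic.  Fix a terminal time $t^*$.  We say that a bound
holds \emph{from time $s$} if it holds throughout $[s,t^*]$.

\begin{lem}[Descent]\label{lem:descent}
Let $(f_t)$ be any real-valued trajectory of the dynamics.
\begin{enumerate}[label=(\alph*)]
\item If $f\le h$ at all nodes from time $s$, then $f\le\frac12(h+Mh)$ at all
nodes from two sweeps later.
\item Let $A$ be a set of nodes and $0<\xi\le1$.  Let $h$ take values in
$[0,1]$, with $\mu=\min_Ah>0$ and $Mh\le(1-\xi)h$ on $A$.  Suppose that, from
time $s$, we have $f\le1$ on $A$ and $f\le h$ at all other nodes.  Then $f\le h$
on $A$ from at most $2+4\xi^{-1}\log(1/\mu)$ sweeps later.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), we have $f\le\hat h$ everywhere from the end of the first sweep.  Every
later update therefore produces a value at most $S\hat h$, and \eqref{eq:lift}
applies.  In (b), start from the bound $f\le Rh$ with $R=1/\mu$.  By (a), two
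sweeps replace $R$ by $\max\{1,(1-\xi/2)R\}$.
\end{proof}

\subsection{Memories}

After a short initial period, a node with a heavy loop moves slowly, whatever
the initial profile.

\begin{lem}\label{lem:memory}
Let the node $x$ have a loop of weight $W\ge1$, and let its other edges have
total weight at most $J'$, where $J'\ge1$.  Let $f_0\in[0,1]^V$ and
$t_0=\log W$.  Put $Y_t=\sum_l|f_t(l)-f_t(x)|^p$, the sum being over the leaves
at $x$.  Then $\E Y_{t_0}\le2J'$.  Moreover, on the event $f_{t_0}(x)\le1/2$,
\[
 \Pr\Bigl(\sup_{t_0\le s\le t_0+t}f_s(x)>\tfrac34\Bigm|f_{t_0}\Bigr)
 \le Ct\Bigl(\frac{Y_{t_0}+J'}W\Bigr)^{1/(p-1)}.
\]
\end{lem}

\begin{proof}
Updating a leaf removes its term from $Y$.  Updating $x$ does not increase the
energy of the edges at $x$, so it increases $Y$ by at most $J'$.  Hence
$\frac d{dt}\E Y_t\le J'-\E Y_t$, and $\E Y_{t_0}\le We^{-t_0}+J'\le2J'$.

If $f_{t_0}(x)\le1/2$, then at most $8^pY_{t_0}$ leaves at $x$ have value above
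$5/8$ at time $t_0$.  Let $g=5/8$ at $x$ and at its remaining leaves, and let
$g=1$ elsewhere.  Then $f_{t_0}\le g$, and $Sg\le g$ except at $x$.  We also have
\[
 Sg(x)-g(x)\le\bigl(2(8^pY_{t_0}+J')/W\bigr)^{1/(p-1)}.
\]
This follows from \eqref{eq:two-level} if $8^pY_{t_0}\le W/2$, and is trivial
otherwise.  Now apply Lemma~\ref{lem:drift} and Markov's inequality.
\end{proof}

\subsection{A majority gate}

Our gate has four inputs, numbered $0,1,2,3$.  It approximates a majority vote in
which input $0$ has two votes and the others have one each.  The maximal losing
coalitions are the members of
\[
 \mathcal I=\bigl\{\{0\},\{1,2\},\{1,3\},\{2,3\}\bigr\}.
\]

\begin{lem}[Gate]\label{lem:gate}
There are $\xi_0>0$ and $C$, depending only on $p$, with the following property.
For every integer $1/\varepsilon\ge8$, one can construct in time
$O(\varepsilon^{-C})$ a connected network of total weight at most
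$\varepsilon^{-C}$, consisting of four inputs, one output, and interior nodes.
Every edge meets the interior.  The output has a single edge, of weight one, to
an interior node called the root.  In addition:
\begin{enumerate}[label=(\alph*)]
\item For each $I\in\mathcal I$ there is a function $h_I$ that equals
$\mathbf 1_I$ on the inputs, $1$ at the output, and $\varepsilon$ at the root.
On the interior $\varepsilon^C\le h_I\le1$, and $Mh_I\le(1-\xi_0)h_I$ at each
interior node where $h_I<1$.
\item There is a function $h_*$ that vanishes at the inputs and the output, and
satisfies $\varepsilon^C\le h_*\le1/2$ and $Mh_*\le(1-\xi_0)h_*$ on the interior.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:two-level}, the $p$-mean of $(\alpha,\beta,\beta)$ is
$\theta\alpha+(1-\theta)\beta$, where $\theta=(1+2^{1/(p-1)})^{-1}$.  Since
$p\ne2$, we have $\theta\ne1/3$, and hence $\theta(1-\theta)^2<4/27$.  Choose
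$0<\xi_0\le1/4$ so small that
\[
 \alpha=\frac{1-2\xi_0}{3\theta},\qquad\beta=\frac{2(1-2\xi_0)}{3(1-\theta)}
\]
satisfy $\lambda:=(\alpha\beta^2)^{1/3}>1$.  The triple $(\alpha,\beta,\beta)$
thus has geometric mean larger than one and $p$-mean $1-2\xi_0$.  In particular,
\[
 \zeta:=\min\{\alpha,\beta\}<1,\qquad
 \nu:=-\varphi(\alpha-1+\xi_0)-2\varphi(\beta-1+\xi_0)>0.
\]
Fix an integer $K\ge\max\{\zeta^{1-p}/\nu,\,5^{p-1}\}$.

Consider words in the digits $1,2,3$.  A \emph{bet} on the digit $s$ multiplies
a capital by $\alpha$ at each occurrence of $s$, and by $\beta$ at each other
digit.  On a word of length $l$, the factors earned by the three possible bets
have product $\lambda^{3l}$.  Call the digit with the largest factor the
\emph{winner}, breaking ties in a fixed order.  Its factor is at least
$\lambda^l$.  The winner is a most frequent digit if $\alpha>\beta$, and a least
frequent digit otherwise.

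Choose positive integers $l_1,l_2=O(\log(1/\varepsilon))$ such that
\begin{equation}\label{eq:depths}
 \varepsilon\lambda^{l_1}\ge1,\qquad\varepsilon\zeta^{l_1}\lambda^{l_2}\ge1.
\end{equation}
Take the ternary tree of words of length at most $l_1+l_2$, and attach the output
to its root.  Give each edge entering depth $i$ the weight
$\varepsilon^{-\lceil p\rceil}K^i$.  For a leaf, let $s_1$ be the winner of its
first $l_1$ digits and $s_2$ the winner of its last $l_2$ digits.  Identify the
leaf with an input according to this table:
\[
\begin{array}{c|ccccc}
 (s_1,s_2)&(1,*)&(2,*)&(3,1)&(3,2)&(3,3)\\\hline
 \text{input}&0&1&0&2&3
\end{array}
\]

For (a), let $(t_1,t_2)$ be $(1,1)$, $(2,2)$, $(2,3)$, $(3,3)$ for
$I=\{0\}$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, respectively.  Every leaf assigned
to $I$ has $s_1=t_1$ or $s_2=t_2$.  Start at the root with capital $\varepsilon$,
bet on $t_1$ for $l_1$ digits, and then bet on $t_2$.  At an interior node, let
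$h_I$ be the current capital if the capital has been below one at all times so
far, and let $h_I=1$ otherwise.  By \eqref{eq:depths}, the capital reaches one at
or before every leaf assigned to $I$.

Consider an interior node with value $h=h_I<1$.  The values at its children,
including children that are inputs, are at most $\alpha h,\beta h,\beta h$ in
some order.  If the node is not the root, its parent has value at most
$h/\zeta$.  Writing $w$ for the weight of the parent edge, we get
\[
 F_{h_I}(\,\cdot\,,-\xi_0h)\le wh^{p-1}(\zeta^{1-p}-K\nu)\le0.
\]
At the root the corresponding bound is
$1-\varepsilon^{-\lceil p\rceil}K\nu\varepsilon^{p-1}\le0$.  On the interior we
also have $h_I\ge\varepsilon\zeta^{l_1+l_2}\ge\varepsilon^C$.

For (b), put $h_*=2^{-1-i}$ at the interior nodes of depth $i$.  Since
$\varphi(5/4)\le3K\varphi(1/4)$, we have $Mh_*\le\frac34h_*$ on the interior.
\end{proof}

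\section{The reduction}\label{sec:reduction}

Fix an integer $k\ge3$.  Let $\cH$ be a nonempty family of triples in
$\{1,\ldots,m\}$.  We call $1,\ldots,m$ the \emph{variables}.  By adding unused
variables, we may assume that $m$ is sufficiently large in terms of $p$ and $k$.
In this section $c$, $C$, and the constants in $\asymp$ may depend on $p$ and
$k$.  \emph{Exponents written $O_p(1)$ do not depend on $k$.}

\subsection{The construction}

Put $N=m^k$, and define the following parameters.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &r&\ell_j\ (1\le j\le r)&L&\psi&\tau\\\hline
 p<2&1&N&m^{\lfloor pk\rfloor-2}&L^{-1/(p-1)}&N^2\\
 p>2&k-1&m^j&m^{\lceil p(k+3)\rceil}&N^{-2}&L^{1/(p-1)}
\end{array}
\]
The slow time scale will be $1/\psi$ and the fast one will be $\tau$.  In both
cases
\begin{equation}\label{eq:scales}
 1/\psi\ge N^bm^{-O_p(1)},\qquad\tau\le N^am^{O_p(1)}.
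\end{equation}

Let $\varepsilon$ be the largest integer power of $m$ that is at most $\psi/m$.
Let $Z$ be the total weight of the gate of Lemma~\ref{lem:gate} with this
$\varepsilon$.  Choose a positive integer $d_0$, and then an integer $d>d_0$,
both depending only on $p$ and $k$, such that
\begin{equation}\label{eq:exponents}
 m^4Z\le m^{d_0}\varepsilon^{p-1},\qquad mL\le m^{d-d_0}\varepsilon^{p-1}.
\end{equation}
Put $J=N^{d+1}$ and $U=Jm^{-d_0}$.  Let $W$ be the integer power of $m$ with
\begin{equation}\label{eq:W}
 m(m^2\tau)^{p-1}\le W/J<m^2(m^2\tau)^{p-1}.
\end{equation}

The network has one \emph{hub} $o$.  Every other node belongs to exactly one
variable $v$, as follows.
\begin{enumerate}[label=(\roman*)]
\item There is a \emph{memory} $x_v$ with a loop of weight $W$, and a
\emph{control} $z_v$.
\item For each $T\in\cH$ there is a gate $(v,T)$, with all weights multiplied by
$U$.  Its output is $z_v$, its input $0$ is $x_v$, and its inputs $1,2,3$ are the
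memories of the elements of $T$.  Its interior belongs to $v$.  If two inputs
coincide, the weights are added.
\item There are \emph{junctions} $y_{v,1},\ldots,y_{v,r-1}$.  We also regard
$y_{v,0}=x_v$ and $y_{v,r}=o$ as junctions.
\item For $1\le j\le r$ there is a \emph{chain} $(v,j)$, with nodes at positions
$1,\ldots,\ell$, where $\ell=\ell_j$.  Position $0$ is $z_v$.  Put
\[
 \omega_i=\frac N\ell\Bigl(\frac Nm+\frac{iN}\ell\Bigr)^d.
\]
For $1\le i\le\ell$, position $i$ is joined to position $i-1$ with weight
$L\omega_i$.  It is also joined to each of the junctions $y_{v,j-1}$ and
$y_{v,j}$ with weight $\omega_i$.
\end{enumerate}

All weights are integers.  Let $G$ be the realization of this network.  It is
connected, has $n\le m^C$ vertices, and can be built in polynomial time.  The
construction depends on $p$ only through finitely many integer constants.

Since $\ell\ge m$, every chain satisfies
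\begin{equation}\label{eq:chain}
 \sum_{i=1}^\ell\omega_i\asymp J,\qquad
 1\le\frac{\omega_{i+1}}{\omega_i}\le1+\frac{Cm}\ell,\qquad
 \omega_1\le CJm^{-d}.
\end{equation}
Together with \eqref{eq:exponents}, this gives two load bounds:
\begin{align}
 &\text{all gates together have weight at most }J\varepsilon^{p-1},
 \label{eq:gate-load}\\
 &\text{the chain edges at $z_v$ have total weight at most }U\varepsilon^{p-1}.
 \label{eq:control-load}
\end{align}

\subsection{Colorable hypergraphs give slow consensus}

\begin{prop}\label{prop:slow}
If $\cH$ is $2$-colorable, then $\sR_p(G)\ge c/\psi$.
\end{prop}

\begin{proof}
Fix a proper $2$-coloring, and let $X$ be one of its two classes.  We construct a
function $g$ on the nodes with $0\le g\le1$ and $Mg\le g+\psi$.  Set $g=1$ at the
hub and at all nodes belonging to variables outside $X$.  The inequality
$Mg\le g$ is automatic wherever $g=1$.  For $v\in X$ set
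\[
 g(x_v)=0,\qquad g(z_v)=\psi,
\]
and treat the remaining nodes of $v$ as follows.

\emph{Gates and control.}
Each triple $T$ contains an element of $X$.  Let $I\subset\{1,2,3\}$ index its
other two elements, and put $g=h_I$ on the interior of the gate $(v,T)$.  At the
inputs and the output we have $g\le h_I$, so $Mg\le g$ on the interior.  All gate
roots adjacent to $z_v$ have value $\varepsilon$.  By \eqref{eq:control-load} and
\eqref{eq:two-level}, $Mg(z_v)\le2\varepsilon\le g(z_v)$.

\emph{The chain for $p<2$.}
Put $g=\psi$ on the whole chain.  At position $i$, only the hub contributes
positively to $F_g(i,\psi)$.  Hence
\[
 F_g(i,\psi)\le\omega_i-L\omega_i\psi^{p-1}=0.
\]

\emph{The chains for $p>2$.}
Write $\ell_{r+1}=m^k=N$, and put $g(y_{v,j})=\psi\ell_{j+1}^2$ for
$1\le j\le r$.  This agrees with $g(o)=1$.  At position $i$ of the chain $(v,j)$,
put
\[
 g=\psi+i\delta,\qquad\text{where }\delta=\psi\ell_j/m^2=\psi\ell_{j+1}/m^3.
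\]
These values are at most $\psi(1+\ell_j^2/m^2)\le\psi\ell_j^2$.  So $Mg\le g$ at
$y_{v,1},\ldots,y_{v,r-1}$.  On the chain we use \eqref{eq:chain}, the inequality
$(\delta+\psi)^{p-1}\ge\delta^{p-2}(\delta+\psi)$, and the bound
$Cm\delta/\ell_j=C\psi/m\le\psi/2$.  They give
\begin{align*}
 \frac{F_g(i,\psi)}{\omega_i}
 &\le L\Bigl[\Bigl(1+\frac{Cm}{\ell_j}\Bigr)\delta^{p-1}
 -(\delta+\psi)^{p-1}\Bigr]+2(\psi\ell_{j+1}^2)^{p-1}\\
 &\le-\tfrac12L\psi\delta^{p-2}+2(\psi\ell_{j+1}^2)^{p-1}\\
 &=\psi^{p-1}\ell_{j+1}^{p-2}
 \bigl(2\ell_{j+1}^p-\tfrac12Lm^{-3(p-2)}\bigr)\le0,
\end{align*}
because $L\ge N^pm^{3p}$.  At the last position the positive term in square
brackets is absent, so the bound holds there too.

\emph{The memory.}
In both cases $g\le2\psi$ on the chain $(v,1)$.  By \eqref{eq:chain},
\eqref{eq:gate-load}, and $W\ge mJ$,
\[
 F_g(x_v,\psi)\le-W\psi^{p-1}+CJ\psi^{p-1}+J\varepsilon^{p-1}\le0.
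\]
This completes the verification of $Mg\le g+\psi$.

Let $g'$ be the same construction for the other color class.  At every node one
of $g,g'$ equals one, so $\hat g+\hat g'\ge1$ on $G$.  Start from $f_0=\hat g$,
and note that $1-f_0\le\hat g'$.  By \eqref{eq:lift}, Lemma~\ref{lem:drift}
applies to both $f$ and $1-f$.  For $v\in X$ and $v'\notin X$ it gives
\[
 \E[f_t(x_{v'})-f_t(x_v)]\ge1-C\psi t.
\]
Lemma~\ref{lem:criteria}(a) finishes the proof.
\end{proof}

\subsection{Noncolorable hypergraphs give fast consensus}

We first show that lowering the control makes a chain follow its junctions on
the fast time scale.  As in Lemma~\ref{lem:descent}, all bounds are understood to
hold up to a terminal time $t^*$.

\begin{lem}\label{lem:chain}
Let $f_0\in[0,1]^V$ and $0<\sigma\le1$.  Suppose that, from some time,
$f\le1-\sigma$ at $z_v$ and at one of the two junctions of the chain $(v,j)$.
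Then $f\le1-\sigma/8$ on that chain from $C\tau$ sweeps later.
\end{lem}

\begin{proof}
Put $\delta=0$ if $p>2$, and $\delta=\sigma/(8N)$ if $p<2$.  Let
$h=1-\sigma/4+i\delta$ at the positions $0\le i\le\ell_j$.  Let $h=1-\sigma$ at
the given junction, and $h=1$ at all other nodes.  On the chain,
$1-\sigma/4\le h\le1-\sigma/8$.

Let $\xi=c_0\sigma/\tau$, where $c_0\le1/16$ is a small constant.  The two
junctions contribute to $F_h(i,-\xi)$ at most
\[
 \omega_i\bigl[\varphi(5\sigma/16)-\varphi(11\sigma/16)\bigr]
 =-c_1\omega_i\sigma^{p-1},
\]
where $c_1>0$ depends only on $p$.  If $p>2$, the neighboring positions
contribute at most $CL\omega_i\xi^{p-1}=Cc_0^{p-1}\omega_i\sigma^{p-1}$.  If
$p<2$, then $\xi\le\delta/N$, and they contribute at most
\[
 L\omega_i\delta^{p-1}
 \Bigl[\Bigl(1+\frac{Cm}N\Bigr)\Bigl(1+\frac1N\Bigr)-\Bigl(1-\frac1N\Bigr)\Bigr]
 \le\frac{CLm}{N^p}\,\omega_i\sigma^{p-1}
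 \le\frac Cm\,\omega_i\sigma^{p-1}.
\]
For $c_0$ small and $m$ large, we get $Mh\le h-\xi\le(1-\xi)h$ on the chain.
Apply Lemma~\ref{lem:descent}(b) with $\mu\ge1-\sigma/4$.
\end{proof}

\begin{prop}\label{prop:fast}
If $\cH$ is not $2$-colorable, then $\sR_p(G)\le\tau m^{O_p(1)}$.
\end{prop}

\begin{proof}
Let $f_0\in[0,1]^V$ be arbitrary.  Put $t_0=\log W$ and $t^*=t_0+m\tau$.
Lemma~\ref{lem:memory} applies to each memory with $J'=CJ$.  By Markov's
inequality, with probability at least $3/4$ all memories have
$Y_{t_0}\le8mJ'$.  Condition on a profile $f_{t_0}$ with this property.

Color each variable $v$ according to whether $f_{t_0}(x_v)\le1/2$.  Some triple
$T\in\cH$ is monochromatic.  Replacing $f$ by $1-f$ if necessary, assume that
$f_{t_0}(x_v)\le1/2$ for all $v\in T$.  By Lemma~\ref{lem:memory} and
\eqref{eq:W}, the event
\begin{equation}\label{eq:pinned}
 f_s(x_v)\le3/4\qquad\text{for all }v\in T\text{ and }t_0\le s\le t^*
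\end{equation}
has conditional probability at least $1-Cm\tau(mJ/W)^{1/(p-1)}\ge1-C/m$.

We claim that, on the event \eqref{eq:pinned},
\begin{equation}\label{eq:drop}
 \max f\le1-m^{-O_p(1)}\qquad\text{from $C\tau$ sweeps after $t_0$.}
\end{equation}
The proof of the claim is deterministic and has four steps.

\emph{Step 1: the controls.}
Fix any variable $v$.  Let $h=h_{\{0\}}$ on the interior of the gate $(v,T)$, let
$h=0$ at the three memories of $T$, and let $h=1$ at all other nodes.  Apply
Lemma~\ref{lem:descent}(b) to $4f-3$, taking for $A$ the interior nodes where
$h<1$.  After $C\log m$ sweeps the root of this gate has
$f\le(3+\varepsilon)/4\le7/8$.

The edge from this root to $z_v$ has weight $U$, and the total weight at $z_v$ is
at most $m^3U$.  By \eqref{eq:two-level} and Lemma~\ref{lem:descent}(a), two
sweeps later we have
\[
 f(z_v)\le1-cm^{-3/(p-1)}.
\]
This holds for all $v$ simultaneously.

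\emph{Step 2: the chains and junctions.}
Suppose that $f\le1-\sigma$ on one of the chains adjacent to $y_{v,j}$, where
$1\le j<r$.  By \eqref{eq:chain}, that chain carries a constant fraction of the
weight at $y_{v,j}$.  So Lemma~\ref{lem:descent}(a) gives
$f(y_{v,j})\le1-c\sigma$ two sweeps later.  At the hub the fraction is at least
$c/m$, and the resulting bound is $1-cm^{-1/(p-1)}\sigma$.

Pick $v\in T$, so that $f(y_{v,0})\le3/4$.  Alternate Lemma~\ref{lem:chain} with
the preceding observation along the chains $(v,1),\ldots,(v,r)$, until the hub is
reached.  Then proceed from the hub along $(v',r),\ldots,(v',1)$, for all other
variables $v'$ at once.  Step~1 supplies the hypothesis on the controls at every
stage.  There are $2r\le2k$ stages.  Each takes $C\tau$ sweeps and reduces
$\sigma$ by a constant factor, apart from one additional factor $m^{-1/(p-1)}$ at
the hub.  We obtain
\[
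 f\le1-\sigma_1,\qquad\sigma_1=cm^{-4/(p-1)},
\]
at all controls, all chain nodes, and all junctions other than the memories.

\emph{Step 3: the memories.}
Let $\xi=c_0\sigma_1(J/W)^{1/(p-1)}$ with $c_0$ small, and put
$\sigma_2=\xi\tau$.  By \eqref{eq:W},
\[
 c_0\sigma_1m^{-2-2/(p-1)}\le\sigma_2\le\sigma_1m^{-2}.
\]
Let $h=1-\sigma_2$ at the memories, $h=1-\sigma_1$ on the chains, and $h=1$
elsewhere.  By \eqref{eq:chain} and \eqref{eq:gate-load},
\[
 F_h(x_v,-\xi)\le W\xi^{p-1}-cJ(\sigma_1/2)^{p-1}
 +J\varepsilon^{p-1}(2\sigma_2)^{p-1}\le0.
\]
Lemma~\ref{lem:descent}(b) gives $f\le1-\sigma_2$ at all memories after
$C\sigma_2/\xi=C\tau$ further sweeps.

\emph{Step 4: the gates.}
Let $h=h_*$ on all gate interiors, $h=0$ at all memories and controls, and $h=1$
elsewhere.  Apply Lemma~\ref{lem:descent}(b) to $(f-1+\sigma_2)/\sigma_2$, taking
for $A$ the union of the gate interiors.  After $C\log m$ sweeps, every node has
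$f\le1-\sigma_2/2$.  One more sweep extends this bound to all vertices of $G$.
Since $m$ is large, $\sigma_2/2\ge m^{-3-6/(p-1)}$.  This proves \eqref{eq:drop}.

\smallskip
The expected duration of $C\tau$ sweeps is $O(\tau\log m)$.  They therefore end
before $t^*$ with probability at least $1-C(\log m)/m$.  Altogether, for every
$f_0\in[0,1]^V$,
\[
 \Pr\bigl(\osc f_{t^*}\le1-m^{-3-6/(p-1)}\bigr)\ge\tfrac12.
\]
Since $t^*\le2m\tau$, Lemma~\ref{lem:criteria}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By \eqref{eq:scales} and Propositions~\ref{prop:slow} and~\ref{prop:fast}, there
is a constant $B$, depending only on $p$, with the following property.  For every
$k\ge3$ and all sufficiently large $m$, we have $\sR_p(G)\ge N^bm^{-B}$ in the
colorable case and $\sR_p(G)\le N^am^B$ in the other case.  Fix
$k\ge\max\{3,B/\eta\}$, so that $m^B\le N^\eta$.  Since $n\le m^C$, the integer
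$N=m^k$ is at least a fixed positive power of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Since $\gamma<b/a$, we can choose $\eta>0$ and a rational $s$ with
$a+\eta<s<(b-\eta)/\gamma$.  On the graphs of Theorem~\ref{thm:hard} we have
$n^{o(1)}=N^{o(1)}$.  For large instances, it follows that $Q(G)>N^s$ exactly
when $\cH$ is $2$-colorable.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

The spectral gap at $p=2$ and the diameter at $p=\infty$ each determine the
consensus time on all graphs, up to logarithms.  For every other $p$, the
Poincar\'e constant locates the consensus time in a window whose exponents have
ratio $\gamma_p$.  No polynomial-time computable parameter achieves a smaller
ratio unless $\mathrm P=\mathrm{NP}$.

Theorem~\ref{thm:hard} does not exclude a characterization through an
intractable optimization problem, but it does restrict its form.  Suppose that
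upper bounds on $\sR_p$, tight up to $n^{o(1)}$, always had polynomial-size
certificates that could be checked efficiently.  Flows and systems of canonical
paths are certificates of this kind.  Such certificates would prove that a
hypergraph is not $2$-colorable, and so would imply
$\mathrm{NP}=\mathrm{coNP}$.

Two questions remain.

\begin{question}[Bounded degree]
The graphs in Theorem~\ref{thm:hard} have bounded average degree, but their
maximum degree is a power of $n$.  Is $\gamma_p$ still the threshold on graphs of
bounded maximum degree?
\end{question}

\begin{question}[The logarithmic factor at $p=\infty$]
When $D\ge100\log n$, the ratio $\sR_\infty(G)/D^2$ lies between $c$ and
$C\log n$.  Which feature of the graph determines it?  What is the smallest
possible order of $\sR_\infty(G)$ when $\sqrt{\log n}\ll D\ll\log n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGH}
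M.~Akian, S.~Gaubert, and A.~Hochart,
\emph{Ergodicity conditions for zero-sum games},
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 3901--3931.

\bibitem{ANP}
G.~Amir, F.~Nazarov, and Y.~Peres,
\emph{Convergence rate of $\ell^p$-energy minimization on graphs: sharp
polynomial bounds and a phase transition at $p=3$},
arXiv:2508.19411, 2025.

\bibitem{BO}
V.~Blondel and A.~Olshevsky,
\emph{How to decide consensus? A combinatorial necessary and sufficient
condition and a proof that consensus is decidable but NP-hard},
arXiv:1202.3167, 2012.

\bibitem{Bourgain}
J.~Bourgain,
\emph{On Lipschitz embedding of finite metric spaces in Hilbert space},
Israel J. Math. \textbf{52} (1985), 46--52.

\bibitem{EPP}
D.~Elboim, Y.~Peres, and R.~Peretz,
\emph{The asynchronous DeGroot dynamics},
Random Structures Algorithms \textbf{65} (2024).

\bibitem{Gan}
C.~Gan,
\emph{Consensus time for asynchronous $\ell^p$ relaxation: graph dependence},
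arXiv:2609.03856, 2026.

\bibitem{GPZ}
C.~Gan, Y.~Peres, and J.~Zuo,
\emph{Convergence rate of $\ell^p$-relaxation on a graph to a $p$-harmonic
function with given boundary values},
arXiv:2512.05424, 2025.

\bibitem{KLW}
R.~Kaufman, J.~G. Llorente, and J.-M. Wu,
\emph{Nonlinear harmonic measures on trees},
Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 279--302.

\bibitem{LLR}
N.~Linial, E.~London, and Y.~Rabinovich,
\emph{The geometry of graphs and some of its algorithmic applications},
Combinatorica \textbf{15} (1995), 215--245.

\bibitem{LMW}
J.~G. Llorente, J.~J. Manfredi, and J.-M. Wu,
\emph{$p$-Harmonic measure is not additive on null sets},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 357--373.

\bibitem{Lovasz}
L.~Lov\'asz,
\emph{Coverings and colorings of hypergraphs},
Proc. Fourth Southeastern Conference on Combinatorics, Graph Theory, and
Computing, 1973, 3--12.

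\bibitem{Mazya}
V.~Maz'ya,
\emph{Sobolev Spaces}, second edition, Springer, 2011.

\bibitem{Mei}
W.~Mei, J.~M. Hendrickx, G.~Chen, F.~Bullo, and F.~D\"orfler,
\emph{Convergence, consensus and dissensus in the weighted-median opinion
dynamics},
arXiv:2212.08808, 2022.

\bibitem{Osborne}
E.~E. Osborne,
\emph{On pre-conditioning of matrices},
J. ACM \textbf{7} (1960), 338--345.

\end{thebibliography}

\end{document}
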